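\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\dt}{\widetilde\delta}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
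\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Decompositions of an Abelian variety and class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In how many ways is an Abelian variety a product of indecomposable ones?
Ma answered this for complex Abelian surfaces. We give formulae for all
Abelian varieties over all fields. We also show that in each dimension the
number is $O(\Delta^{7/22+\ep})$, where $\Delta$ is the discriminant of the
endomorphism ring, and that the exponent $7/22$ is optimal from dimension
nine on.
\end{abstract}

\section{Introduction and main results}

We work over an arbitrary field $k$. All Abelian varieties and homomorphisms
are defined over $k$.

An Abelian variety is a product of indecomposable ones, but it does not
determine the factors. Their isomorphism classes are finite in number
\cite{LOZ}, so one can try to count the decompositions. For complex surfaces
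this was begun by Hayashida \cite{Ha} and Shioda--Mitani \cite{SM}, and
completed by Ma \cite{Ma} by means of the Torelli theorem for $H^2$. Laface
\cite{La} then listed the decompositions in Picard number $4$ and obtained the
count by another method. In higher dimension, there are isomorphism criteria
for products of CM elliptic curves (Kani \cite{Ka}; see also \cite{JK}), and
the theorem of Deligne, Ogus and Shioda \cite{Sh} settles the case of
supersingular curves over an algebraically closed field.

Here we count the decompositions with no restriction on the dimension, the
field or the factors, and we determine how large the count can be. The
following definitions extend those of \cite{Ma}.

\begin{definition}
A nonzero Abelian variety is \emph{indecomposable} if it is not a product of
two nonzero ones. A \emph{decomposition} of $A$ is a sequence
$(X_1,\dots,X_r)$, of any length, of indecomposable Abelian subvarieties for
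which the sum map $\prod X_i\to A$ is an isomorphism. Decompositions $(X_i)$
and $(Y_i)$ of the same length are \emph{strictly isomorphic} if
$X_i\simeq Y_i$ for all $i$, and \emph{isomorphic} if this holds after a
permutation. We write $\dt(A)$ and $\delta(A)$ for the respective numbers of
classes.
\end{definition}

Call two Abelian varieties \emph{$p$-equivalent} if there is an isogeny of
degree prime to $p$ between them. The \emph{genus} $\G(X)$ is the set of
isomorphism classes which are $p$-equivalent to $X$ for every prime $p$. Its
cardinality $h(X)$ is the class number of the order $\End(X)$. A \emph{type}
of $A$ is a formal sum $t=\sum_j t_j\,\G(X_j)$ of distinct genera of
indecomposable varieties, with $t_j\ge1$, such that
$\prod X_j^{t_j}\in\G(A)$. Put $m(t)=(\sum t_j)!/\prod t_j!$. Types are local
data: they are found by solving an explicit system of linear equations in
non-negative integers (Proposition \ref{types}). Every type comes from a
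decomposition, and we take the $X_j$ among its factors.

In Sect.\,\ref{sec:count} we define a finite Abelian group $C(A)$, which is a
quotient of the id\`ele group of the centre of $\End(A)\otimes\Q$. We also
define an element $\eta_t\in C(A)$ for each type and, for each direct factor
$X$ of $A$, a subset $\G_A(X)\subset\G(X)$ with a reduced norm map
$\G_A(X)\to C(A)$, $Y\mapsto[Y/X]$. For a character $\chi$ of $C(A)$ put
\begin{equation}\label{twisted}
\sum_{n\ge0}h_n(X,\chi)\,T^n=\prod_{Y\in\G_A(X)}\bigl(1-\chi([Y/X])\,T\bigr)^{-1}.
\end{equation}
A simple Abelian variety is of \emph{Albert type III} if its endomorphism
algebra is a totally definite quaternion algebra.

\begin{theorem}\label{main1}
Let $A$ be a nonzero Abelian variety. Let $t$ run over its types and $\chi$
over the characters of $C(A)$.

$(1)$ We have
\begin{align*}
\delta(A)&=\frac1{|C(A)|}\sum_{t}\sum_\chi\chi(\eta_t)\prod_j h_{t_j}(X_j,\chi),\\
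\dt(A)&=\frac1{|C(A)|}\sum_{t}m(t)\sum_\chi\chi(\eta_t)\prod_j h_1(X_j,\chi)^{t_j}.
\end{align*}

$(2)$ Suppose that $A$ has no isogeny factor of Albert type III. Then
$|C(A)|=h(A)$ and
\[
\dt(A)=\frac1{h(A)}\sum_t m(t)\prod_j h(X_j)^{t_j}.
\]
If $\chi$ has order $d$ on the id\`eles of the centre of $\End(X)\otimes\Q$,
then $h_n(X,\chi)$ equals $\binom{(h(X)+n)/d-1}{n/d}$ for $d\mid n$, and $0$
otherwise.
\end{theorem}

For products of elliptic curves everything can be evaluated. Suppose that
$A=\prod A_i$, where $A_i$ is a product of $g_i$ isogenous curves and
$\Hom(A_i,A_j)=0$ for $i\ne j$. We shall see that all decompositions of $A$
consist of elliptic curves. Hence $\delta(A)=\prod\delta(A_i)$ and
$\dt(A)=(\sum g_i)!\prod(\dt(A_i)/g_i!)$, and it suffices to treat a single
isogeny class.

So let $A=E_1\times\dots\times E_g$ with isogenous $E_i$. Let $\Omega_p$ be the
partition of $\{1,\dots,g\}$ given by $p$-equivalence of the $E_i$. Let
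$\Sigma$ be the finite set of primes with $|\Omega_p|>1$, and put
\[
\Omega=\prod_{p\in\Sigma}\Omega_p,\qquad
m(A)=\prod_{p\in\Sigma}\frac{g!}{\prod_{b\in\Omega_p}|b|!}.
\]
A \emph{table} is a family $(t_\omega)_{\omega\in\Omega}$ of non-negative
integers with sum $g$, such that $\sum_{\omega_p=b}t_\omega=|b|$ for all
$p\in\Sigma$ and $b\in\Omega_p$.

When $\End(E_i)$ is the order $\OO_{f_i}$ of conductor $f_i$ in an imaginary
quadratic field $K$, we use the further notation
\begin{gather*}
h(f)=|\Pic\OO_f|,\qquad h^*(f)=2h(f)/|\OO_f^\times|,\\
f_0=\gcd(f_1,\dots,f_g),\qquad w=|\OO_{f_0}^\times|/2,\qquad
a_p=|\{i\ge1:p\nmid f_i\}|.
\end{gather*}
Define $f_\omega$ by $v_p(f_\omega)=v_p(f_i)$, where $i\in\omega_p$ for
$p\in\Sigma$ and $i$ is arbitrary for $p\notin\Sigma$. Let $\rho_e$ be the
number of isomorphism classes of $X$ with $X^e\simeq A$, and put
$\kappa_d=\sum_{e\mid d}\mu(d/e)\rho_e$. The number $\rho_e$ is either $0$ or
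$|(\Pic\OO_{f_0})[e]|$; see also Remark \ref{complex}.

\begin{theorem}\label{main2}
Let $A$ be a product of $g\ge2$ isogenous elliptic curves $E_i$. Then every
decomposition of $A$ consists of $g$ elliptic curves.

$(1)$ If $\End(E_1)=\Z$, then $\dt(A)=m(A)$, and $\delta(A)$ is the number of
tables.

$(2)$ If $\End(E_1)$ is a quadratic order, then
\begin{align*}
\dt(A)&=m(A)\,\frac{h^*(f_1)\cdots h^*(f_g)}{h(f_0)}
\left(1+\sum_{j=1}^g(w-1)^j\binom gj\prod_{p\in\Sigma}\frac{\binom{a_p}j}{\binom gj}\right),\\
\delta(A)&=\frac1{h(f_0)}\sum_t\sum_d\kappa_d\prod_{\omega\in\Omega}
\binom{(h(f_\omega)+t_\omega)/d-1}{t_\omega/d}.
\end{align*}
Here $t$ runs over the tables, and $d$ over the common divisors of $h(f_0)$
and all the $t_\omega$.

$(3)$ If $\End(E_1)$ is a quaternion order of class number $h$, then
$\dt(A)=h^g$ and $\delta(A)=\binom{h+g-1}{g}$.
\end{theorem}

Part (3) is essentially the Deligne--Ogus--Shioda theorem and is included for
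completeness. The case $g=2$, $k=\C$ gives the counts of \cite{Ma}, one of
which needs a correction (Remark \ref{correction}).

Our last theorem makes the finiteness of $\delta(A)$ quantitative. Let
$\Delta(A)$ be the absolute discriminant of $\End(A)$ with respect to the
reduced trace. The usual estimates for class numbers bound $\delta(A)$ by a
multiple of $\Delta(A)^{1/2+\ep}$. The true exponent is smaller.

\begin{theorem}\label{main3}
$(1)$ For $g\ge1$ and $\ep>0$ there is a constant $C(g,\ep)$ such that every
$g$-dimensional Abelian variety $A$ over any field satisfies
\[
\delta(A)\le\dt(A)\le C(g,\ep)\,\Delta(A)^{7/22+\ep}.
\]
If no isogeny factor of Albert type III is repeated in $A$, then $7/22$ can be
replaced by $1/4$.

$(2)$ Let $\beta_g$ be the infimum of the $\beta$ for which
$\delta(A)/\Delta(A)^\beta$ is bounded on complex Abelian varieties of
dimension $g$. Then
\[
\beta_2=\frac16,\qquad \beta_3=\dots=\beta_7=\frac14,\qquad
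\beta_8=\frac3{10},\qquad \beta_g=\frac7{22}\quad(g\ge9).
\]
\end{theorem}

Sect.\,3 contains the proof of Theorem \ref{main1}. In place of the Torelli
theorem it uses Jacobinski's theory of genera of lattices over orders
\cite{Ja}, in the id\`elic form due to Fr\"ohlich \cite{Fr}. In Sect.\,4 we
prove Theorem \ref{main2} and find the complex Abelian varieties of maximal
Picard number with a single decomposition. Theorem \ref{main3} is proved in
Sect.\,5, by combining an inequality between discriminants with a $p$-adic
volume estimate.

\section{Conventions}

For a $\Z$-module $P$ put $P_p=P\otimes\Z_p$ and $\hat P=P\otimes\hat\Z$. We
write $\tau(n)$ for the number of primes dividing $n$, and $\disc$ for the
absolute value of a Gram determinant. Given $A$ of dimension $g$, we put
\[
R=\End(A),\qquad B=R\otimes\Q=\prod_sB_s,\qquad U=\hat R^\times,\qquad
\Delta=\Delta(A),
\]
where $B_s$ is simple with centre $Z_s$. The indices $s$ correspond to the
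simple isogeny factors of $A$, and $\dim_\Q B\le4g^2$. The reduced norm and
trace $\Nrd$, $\Trd$ take values in $Z=\prod Z_s$, and discriminants refer to
the form $\Tr(xy)$, where $\Tr=\Tr_{Z/\Q}\circ\Trd$. The order $R_p$ is maximal
for $p\nmid\Delta$.

A simple algebra is called \emph{definite} if it is a totally definite
quaternion algebra. We use the following classical facts \cite{Re,PR}.

\begin{itemize}
\item[(A)] The group $\Nrd(B_s^\times)$ consists of the elements of
$Z_s^\times$ which are positive at the real places ramified in $B_s$, and
$\Nrd(\hat B_s^\times)=\hat Z_s^\times$. For a maximal order $M\subset B_s$ one
has $\Nrd(M_p^\times)=\OO_{Z_s,p}^\times$ and $\Trd(M)=\OO_{Z_s}$.
\item[(B)] (Strong approximation.) If $B_s$ is not definite, its group $B_s^1$
of elements of reduced norm $1$ is dense in $\hat B_s^1$.
\item[(C)] The Krull--Schmidt theorem holds for $R_p$-lattices. If $R_p$ is
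maximal, they are projective and are determined by their rational spans, and
$eR_pe$ is maximal for every idempotent $e\in R_p$. Class numbers of orders
are finite.
\end{itemize}

Idempotent endomorphisms of Abelian varieties split. Hence $\Hom(A,-)$ is an
equivalence from the direct factors of powers of $A$ to the finitely generated
projective right $R$-modules. Two such varieties are $p$-equivalent exactly
when their modules are isomorphic at $p$, as one sees by approximating an
isomorphism and its inverse modulo $p$. If $Y\in\G(A)$, then for each $p$ some
multiple of $\mathrm{id}_Y$ prime to $p$ factors through $A$, so $Y$ is a
direct factor of a power of $A$. Thus $\G(A)$ is the set of classes of locally
principal right ideals of $R$:
\[
\G(A)=B^\times\backslash\hat B^\times/U .
\]
We write $aA$ for the variety attached to the ideal $a\hat R\cap B$, where
$a\in\hat B^\times$.

\section{General formulae}

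\subsection{Genera and types}

Let $A=X_1\times\dots\times X_r$, with factors not necessarily indecomposable,
and let $e_i\in R$ be the projectors. Put $L=\bigoplus e_iBe_i$ and
$U_L=U\cap\hat L^\times$. For $a=\sum a_i\in\hat L^\times$ we have
$a\hat R=\bigoplus a_i\hat R$, that is,
\begin{equation}\label{product}
aA\simeq a_1X_1\times\dots\times a_rX_r .
\end{equation}
Call $s$ \emph{shared} if $e_iB_s\neq0$ for at least two $i$. Then $B_s$ is not
a division algebra, so it is not definite. Let $S$ be a set of indices which
contains the shared ones, and such that no $B_s$ with $s\in S$ is definite.
Taking reduced norms in the components $s\in S$ gives a surjection
\[
\pi:\hat B^\times\longrightarrow\prod_{s\notin S}\hat B_s^\times\times\prod_{s\in S}\hat Z_s^\times .
\]
The next lemma is a version of results of \cite{Ja,Fr}.

\begin{lemma}\label{key}
$(1)$ $\G(A)=\pi(B^\times)\backslash\pi(\hat B^\times)/\pi(U)$.

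$(2)$ Every member of $\G(A)$ is a product $\prod Y_i$ with $Y_i\in\G(X_i)$.

$(3)$ Let $Y_i\in\G(X_i)$. Then $\prod Y_i\simeq A$ if and only if one can
write $Y_i\simeq a_iX_i$ with $\pi(\sum a_i)=1$.
\end{lemma}

\begin{proof}
By (B), $\ker\pi\subset B^\times\cdot aUa^{-1}$ for every $a\in\hat B^\times$.
This gives (1). By (A) we have $\pi(\hat L^\times)=\pi(\hat B^\times)$, which
gives (2), and also $\pi(L^\times)=\pi(B^\times)$.

We claim that $\pi(U_L)=\pi(U)$. The group $R_p^\times$ is generated by its
block diagonal elements and the elements $1+x$ with $x\in e_iR_pe_j$, $i\ne j$.
Indeed, modulo the radical this is the generation of $GL_n$ of a finite field
by diagonal and elementary matrices. A unit congruent to $1$ modulo the
radical can be made block diagonal by Gaussian elimination, because its pivots
are units. Such an $x$ is nilpotent and vanishes outside the shared
components, so $\pi(1+x)=1$. This proves the claim.

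Therefore $a\in\hat L^\times$ satisfies $aA\simeq A$ if and only if
$a\in L^\times(\hat L^\times\cap\ker\pi)U_L$. The outer factors do not change
the classes $a_iX_i$, and (3) follows.
\end{proof}

Write $B\simeq\bigoplus_sV_s^{n_s}$ and, for $p\mid\Delta$,
$R_p\simeq\bigoplus_jP_{p,j}^{n_{p,j}}$, with pairwise non-isomorphic
indecomposable right modules. Let $\mathcal M$ be the monoid of vectors
$(x_s,x_{p,j})$ of non-negative integers which satisfy
\[
\sum_jx_{p,j}[P_{p,j}\otimes\Q]=\sum_sx_s[V_s\otimes\Q_p]\quad\text{in }K_0(B_p),
\qquad\text{for all }p\mid\Delta .
\]

\begin{prop}\label{types}
The types of $A$ correspond bijectively to the ways of writing $(n_s,n_{p,j})$
as an unordered sum of irreducible elements of $\mathcal M$. Every type comes
from a decomposition of $A$. Indecomposability depends only on the genus.
\end{prop}

\begin{proof}
By (C), the genus of a projective $R$-module is determined by its vector of
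multiplicities, which lies in $\mathcal M$. Conversely, given a vector in
$\mathcal M$, there is an $R$-lattice in $\bigoplus V_s^{x_s}$ with the
prescribed completions at the primes $p\mid\Delta$. It is locally projective,
hence projective. So $\mathcal M$ is the monoid of genera of direct factors of
powers of $A$. By Lemma \ref{key}\,(2), any expression of a genus as a sum is
realized by every member of that genus. All three assertions follow.
\end{proof}

\subsection{Formulae for $\delta(A)$ and $\dt(A)$}\label{sec:count}

In this subsection $S$ is the set of all $s$ for which $B_s$ is not definite.
The group $J=\prod_{s\in S}\hat Z_s^\times$ is central in $\pi(\hat B^\times)$,
so it acts on $\G(A)$ by Lemma \ref{key}\,(1).

\begin{definition}
Let $C(A)$ be the quotient of $J$ by the stabilizer of the class of $A$. For a
direct factor $X$ of $A$, let $\G_A(X)$ be the set of classes $aX$, where $a$
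is an id\`ele of $\End(X)\otimes\Q$ whose components outside $S$ are $1$. For
such $a$ put $[aX/X]=\Nrd(a)\in C(A)$, the components at the simple factors
not occurring in $X$ being $1$.
\end{definition}

If $A=X\times X'$, then $aX\times X'\simeq\Nrd(a)\cdot A$ by \eqref{product}.
Hence $[Y/X]$ depends only on the class of $Y$.

For each type $t$ fix a decomposition $(X_{j,i})$ of that type, where
$1\le i\le t_j$ and $X_{j,i}$ lies in the $j$-th genus. Put $X_j=X_{j,1}$. If
$t_j\ge2$, every simple factor of $X_j$ is repeated in $A$, so that
$\G_A(X_{j,i})=\G(X_j)$ for all $i$. We may therefore define
\[
\eta_t=\prod_{j,i}[X_j/X_{j,i}],\qquad\text{so that}\qquad
\prod_jX_j^{t_j}\simeq\eta_t\cdot A .
\]

\begin{proof}[Proof of Theorem \ref{main1}]
Let $Y_{j,i}\in\G(X_j)$. These varieties are indecomposable. By Lemma
\ref{key}\,(3) and \eqref{product}, their product is isomorphic to $A$ if and
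only if $Y_{j,i}\in\G_A(X_{j,i})$ for all $j,i$ and $\prod[Y_{j,i}/X_{j,i}]=1$.
Since reduced norms are multiplicative, this says that
\[
Y_{j,i}\in\G_A(X_j)\quad\text{for all }j,i,\qquad\text{and}\qquad
\eta_t\prod_{j,i}[Y_{j,i}/X_j]=1 .
\]
We detect the last equation by averaging over the characters of $C(A)$. For
fixed $j$, the sum of $\prod_i\chi([Y_{j,i}/X_j])$ over the unordered families
$(Y_{j,i})_i$ is $h_{t_j}(X_j,\chi)$, and the sum over the ordered families is
$h_1(X_j,\chi)^{t_j}$. The genera can be ordered in $m(t)$ ways. This proves
(1).

Under the hypothesis of (2), no direct factor $X$ of $A$ has a definite
component in its endomorphism algebra. So $\G_A(X)=\G(X)$ is identified with
the group $C(X)$, and $Y\mapsto[Y/X]$ with the natural homomorphism
$C(X)\to C(A)$. In particular $|C(A)|=h(A)$. The value $\chi([Y/X])$ runs
$h(X)/d$ times through the $d$-th roots of unity, so \eqref{twisted} equals
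$(1-T^d)^{-h(X)/d}$. This gives $h_n(X,\chi)$. Finally, the images of the
groups $C(X_j)$ generate $C(A)$, so only $\chi=1$ contributes to $\dt(A)$.
\end{proof}

\begin{example}
The hypothesis in (2) is needed. Let $X$ be a simple surface over
$\mathbb F_7$ with Weil number $\sqrt7$ and maximal endomorphism ring. Its
endomorphism algebra is definite with centre $\Q(\sqrt7)$, and $h(X)=3$ by
\cite{XYY}. The variety $A=X^2$ has one type, and $C(A)$ is the narrow class
group of $\Q(\sqrt7)$, of order $2$. The formula in (2) would give $9/2$. As
$\G(X)\to C(A)$ is onto, the nontrivial character has $h_1(X,\chi)=\pm1$, and
(1) gives $\dt(A)=5$. For simple $X$ of Albert type III, the fibres of the
reduced norm on $\G(X)$ are the spinor classes studied in \cite{XY}.
\end{example}

\section{The case of products of elliptic curves}

\subsection{Counting formulae}

Let $A=E_1\times\dots\times E_g$ be as in Theorem \ref{main2}. A homomorphism
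which kills $E_i[p]$ is divisible by $p$. Hence $E_i$ and $E_j$ are
$p$-equivalent as soon as some element of $\Hom(E_i,E_j)\otimes\Q_p$ induces an
isomorphism of their $p$-divisible groups.

\begin{prop}\label{tables}
Each $\omega\in\Omega$ determines a genus of elliptic curves, whose members
are $p$-equivalent to the $E_i$ with $i\in\omega_p$ for $p\in\Sigma$, and to
$E_1$ for $p\notin\Sigma$. The types of $A$ are the sums of these genera whose
coefficients form a table.
\end{prop}

\begin{proof}
Fix $p$ and put $P_i=\Hom(A,E_i)_p$. We claim that for a direct factor $X$ of
$A$, the module $\Hom(A,X)_p$ is a sum of $\dim X$ modules $P_i$, and that the
multiplicity of each isomorphism class is uniquely determined.

In the quaternion case $R$ has rank $4g^2$ and so equals $\End(A_{\bar k})$.
This is a maximal order, since $A_{\bar k}$ is a power of a supersingular
curve \cite{Sh}. The claim then follows from (C).

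In the other cases $P_i$ is indecomposable unless $\End(E_i)_p=\Z_p\times\Z_p$.
For an index $i$ of the latter kind, $E_i[p^\infty]$ is a product of two
$p$-divisible groups of height one. An isogeny between two such curves
respects these splittings, and on each factor it is a power of $p$ times an
isomorphism. Composing it with an element of $K_p^\times$ gives an isomorphism
of $p$-divisible groups. So the decomposable $P_i$ are all isomorphic to a
single module $P'\oplus P''$, with $P'$ and $P''$ indecomposable. Since
$\Hom(A,X)\otimes\Q_p$ and all $P_i\otimes\Q$ are free over $K_p$, the summands
$P'$ and $P''$ occur equally often in $\Hom(A,X)_p$. The claim now follows
from the Krull--Schmidt theorem.

As in Proposition \ref{types}, any choice of one module $P_i$ at each prime is
a genus of elliptic curves. By the claim, the genus of every direct factor is
a sum of such genera, so indecomposable factors are elliptic curves. The
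conditions defining a table say that the sum has the same multiplicities as
$A$ at every prime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{tables}, an ordered type $(\omega^1,\dots,\omega^g)$ is
obtained by choosing, independently for each $p\in\Sigma$, a word of length $g$
in which each $b\in\Omega_p$ occurs $|b|$ times. So $\sum_tm(t)=m(A)$.

In case (1) all the curves have class number $1$, and hence so does $A$ by
Lemma \ref{key}\,(2). In case (3) there is one type, $B$ is not definite, and
$C(A)=\hat\Q^\times/\Q_{>0}\hat\Z^\times=1$. Both cases follow from Theorem
\ref{main1}.

In case (2), the proof of Lemma \ref{key} shows that $\Nrd(U)$ is generated by
the groups $\hat\OO_{f_i}^\times$. So it equals $\hat\OO_{f_0}^\times$, and
$C(A)=\Pic\OO_{f_0}$. Theorem \ref{main1} gives
\[
\dt(A)=\frac1{h(f_0)}\sum_{(\omega^1,\dots,\omega^g)}\ \prod_ih(f_{\omega^i}).
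\]
The function $h^*(f)/h^*(1)$ is multiplicative \cite[Theorem 7.24]{Co}.
Therefore $\prod_ih(f_{\omega^i})=w^u\prod_ih^*(f_i)$, where $u$ is the number
of $i$ with $f_{\omega^i}=1$. This settles the case $w=1$. If $w>1$, then
$f_0=1$, and we expand $w^u=\sum_j\binom uj(w-1)^j$. The proportion of ordered
types having conductor $1$ in $j$ prescribed positions is
$\prod_{p\in\Sigma}\binom{a_p}j/\binom gj$. The formula for $\dt(A)$ follows.

We turn to $\delta(A)$. All centres equal $K$, so the integer $d$ of Theorem
\ref{main1}\,(2) is the order of $\chi$. It remains to show that
$\sum_{\mathrm{ord}\chi=d}\chi(\eta_t)=\kappa_d$ when $d$ divides all
$t_\omega$. Let $e$ divide all $t_\omega$, and put
$W=\prod X_\omega^{t_\omega/e}$. By the Krull--Schmidt theorem at each prime,
any $X$ with $X^e\simeq A$ lies in $\G(W)$. This genus is a torsor under
$C(W)=\Pic\OO_{f_0}$, and $(z\cdot W)^e\simeq z^e\eta_t\cdot A$. Hence
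\[
\rho_e=|\{z\in C(A):z^e\eta_t=1\}|=\sum_{\chi^e=1}\chi(\eta_t).
\]
M\"obius inversion completes the proof.
\end{proof}

\begin{remark}\label{complex}
In case (1), $E_i$ and $E_j$ are $p$-equivalent exactly when $p$ does not
divide the least degree of an isogeny between them. In case (2), for
$p\ne\operatorname{char}k$, they are $p$-equivalent exactly when
$v_p(f_i)=v_p(f_j)$. Indeed the Tate modules are lattices in $K_p$, and such a
lattice is principal over its ring of multipliers.

Suppose that $k=\C$ and $E_i=\C/\Lambda_i$ with $\Lambda_i\subset K$. The
determinants of $g$-tuples in $\bigoplus\Lambda_i\subset K^g$ span the
invertible $\OO_{f_0}$-ideal $\Lambda_1\cdots\Lambda_g$. This construction
identifies both $\G(A)$ and $\G(W)$ with $\Pic\OO_{f_0}$. So, for the $e$ which
occur in the formula, $\rho_e$ is the number of $e$-th roots of the class of
$\Lambda_1\cdots\Lambda_g$.
\end{remark}

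\subsection{Some conclusions}

Let $g=2$. Then $\Sigma$ consists of the primes dividing the greatest common
divisor $n$ of the degrees of the isogenies $E_1\to E_2$. Over any field we
get $\dt(A)=2^{\tau(n)}$ in case (1), and
$\dt(A)=2^{\tau(n)}h(f_1)h(f_2)/h(f_0)$ in case (2) with $w=1$. If $k=\C$,
$w>1$ and $n>1$, then $n$ has the same prime divisors as $f_1f_2$, and
\begin{equation}\label{exceptional}
\dt(A)=2\delta(A)=\frac{2^{\tau(n)}+2w-2}{w}\,h(f_1f_2).
\end{equation}

\begin{remark}\label{correction}
For $w=3$ and $(f_1,f_2)=(1,n)$ the transcendental lattice is
$\left(\begin{smallmatrix}2n&n\\n&2n\end{smallmatrix}\right)$. Comparison with
\eqref{exceptional} shows that $\tau(2^{-1}n)$ in the last line of
\cite[Theorem 1.2\,(4)]{Ma} should be $\tau(n)$. This matters when
$n\equiv2\pmod4$ and $n>2$. For $n=6$ the formula there gives $6$, whereas
$\delta(A)=4$: there are three decompositions with conductors $\{1,6\}$ and
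one with conductors $\{2,3\}$.
\end{remark}

Complex surfaces with Picard number $4$ and $\delta(A)=1$ are studied in
\cite[Sect.\,5.3]{Ma}. In higher dimension the list is as follows.

\begin{corollary}
For $g\ge3$ there are exactly $4g+9$ complex Abelian varieties of dimension
$g$ and Picard number $g^2$ with $\delta(A)=1$. They are the thirteen powers
$E^g$, where $E$ has CM by an order of class number one, and the products
$E^i\times E'^{\,g-i}$, where $0<i<g$ and $(E,E')$ has CM discriminants
$(-3,-12)$, $(-3,-27)$, $(-4,-16)$ or $(-7,-28)$.
\end{corollary}

\begin{proof}
The varieties of Picard number $g^2$ are the products of isogenous CM curves
\cite{Be}. Suppose that $\Sigma$ contains two primes $p,q$. Some $E_i$ and
$E_j$ are then inequivalent at both, since a complete graph is not the union
of two disconnected spanning subgraphs. Exchanging their classes at $p$ gives
a second table, so $\delta(A)>1$.

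Now let $|\Sigma|\le1$. There is one table, and we may assume
$f_1\mid\dots\mid f_g$. The map $\G(E_1)\to C(A)$ is bijective, so any choice
of $Y_i\in\G(E_i)$ for $i\ge2$ extends to a decomposition. Take $Y_i=Y$ for all
$i\ge2$ with $f_i=f_g$. As $g\ge3$, the curve $Y$ is the most frequent factor
of conductor $f_g$. Hence $\delta(A)\ge h(f_g)$. Conversely $h(f_g)=1$ implies
$\delta(A)=1$. The list of orders of class number one
\cite[Theorem 7.30]{Co} gives the result.
\end{proof}

\section{Order of magnitude of the decomposition number}

In this section the constants implied by $\ll$ depend only on $g$ and $\ep$,
and the value of $\ep$ may change from line to line. We often use that
$C^{\tau(\Delta)}\ll\Delta^\ep$ when $C$ depends only on $g$.

Let $\Delta(X,Y)$ be the absolute determinant of the pairing $\Tr(xy)$ between
$\Hom(Y,X)$ and $\Hom(X,Y)$. Like $\Delta(X)$, it is a positive integer which
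depends only on the genera. The block decomposition of $R$ gives
\begin{equation}\label{blocks}
\Delta(X_1\times\dots\times X_r)=\prod_i\Delta(X_i)\prod_{i<j}\Delta(X_i,X_j)^2 .
\end{equation}
We shall bound the number of decompositions of a given type twice, once by
each of the two products on the right.

\subsection{Local calculations}\label{sec:local}

Let $A=X_1\times X_2$, put $R_{ij}=e_iRe_j$, and let $S$ be the set of shared
indices. For $s\in S$ put $\bar B_{i,s}=e_iB_se_i$ if this algebra is definite,
and $\bar B_{i,s}=Z_s$ otherwise. Let $q_s\in\{0,1,2\}$ be the number of $i$ for
which it is definite. Thus $q_s=2$ means that $B_s\simeq M_2(D)$ with $D$
definite. Put
\[
c=7/4\ \text{ if some }q_s=2,\qquad c=1\ \text{ otherwise}.
\]
Let $\bar B_i=\prod_{s\in S}\bar B_{i,s}$. Consider the following algebraic
group over $\Q$ and its Lie algebra:
\begin{align*}
H&=\{(b_1,b_2)\in\bar B_1^\times\times\bar B_2^\times:\Nrd(b_1)\Nrd(b_2)=1\},\\
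\mathfrak h&=\{(b_1,b_2)\in\bar B_1\times\bar B_2:\Trd(b_1)+\Trd(b_2)=0\}.
\end{align*}
We give $\mathfrak h$ the restriction of the trace form of
$\bar B_1\times\bar B_2$. Choose maximal orders
$M_i=\prod M_{i,s}\subset\bar B_i$ which, in the definite components, contain
the projections of $R_{ii}$. Put
\[
\mathfrak k=\mathfrak h\cap(M_1\times M_2),\qquad
\mathcal K_p=H(\Q_p)\cap(M_{1,p}^\times\times M_{2,p}^\times).
\]

Let $N$ be the kernel of $\pi$ on the algebraic group $L^\times$. There is a
homomorphism $N\to H$, given on each $e_iB_se_i$ by the identity if this
algebra is definite and by $\Nrd$ otherwise. Let
$\mathcal V_p\subset\mathcal K_p$ be the image of $N(\Q_p)\cap R_p^\times$. By
(A) and (C), $\mathcal V_p=\mathcal K_p$ for $p\nmid\Delta$.

For $x\in R_{12}$ and $y\in R_{21}$, the elements $1+\xi xy$ and $1+\xi yx$ have
the same reduced norm. So
\begin{equation}\label{curve}
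u_{x,y}(\xi)=(1+\xi xy)(1+\xi yx)^{-1}
\end{equation}
is a rational curve in $N$. Let $\theta(x,y)\in\mathfrak k$ be the tangent
vector at $\xi=0$ of its image in $H$. It is obtained from $(xy,-yx)$ by
applying $\Trd$ in the components which are not definite. Let
$I\subset\mathfrak k$ be the $\Z$-span of all the $\theta(x,y)$.

\begin{lemma}\label{disc}
The lattice $I$ has full rank in $\mathfrak h$, and
$\disc I\ll\Delta(X_1,X_2)^{2c}$.
\end{lemma}

\begin{proof}
Fix $p$, and extend scalars to the valuation ring $\mathfrak o$ of a finite
extension of $\Q_p$ which splits $B$. Let $v$ be its valuation. The algebra
$\prod_{s\in S}B_s$ becomes $\prod_\sigma\End(W_{1,\sigma}\oplus W_{2,\sigma})$,
where $\sigma$ runs over the embeddings of the fields $Z_s$. The spaces
spanned by $R_{12}$ and $R_{21}$, the space $\mathfrak h$, the forms and the
map $\theta$ all decompose according to $\sigma$.

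Order the $\sigma$. For a finitely generated $\mathfrak o$-module $P$ in one of
these spaces, let $P_\sigma$ consist of the $\sigma$-components of those
vectors of $P$ whose later components vanish. Bases of the $P_\sigma$ lift to
a basis of $P$. If all $P_\sigma$ have full rank, the transition matrix is
unipotent, so $P$ and $\bigoplus P_\sigma$ give the same Gram determinants.
Moreover $I_\sigma$ contains $\theta(x,y)$ for $x\in(R_{12})_\sigma$ and
$y\in(R_{21})_\sigma$.

Fix $\sigma$, belonging to the index $s$. Put $\Lambda=(R_{12})_\sigma$ and
$\Lambda'=(R_{21})_\sigma$, and let $I'$ be the span of
$\theta(\Lambda,\Lambda')$. The pairing $\tr(xy)$ on $\Lambda\times\Lambda'$ is
integral, because $xy$ is a component of an element of $R\otimes\mathfrak o$.
Let $\lambda\ge0$ be the valuation of its determinant. The sum of these
numbers over $\sigma$ is $v(\Delta(X_1,X_2))$. It therefore suffices to show
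that $I'$ has full rank and
\begin{equation}\label{localdisc}
v(\disc I')\le2c\lambda+v(2+q_s).
\end{equation}

\emph{Case $q_s=0$.} The space is the line of pairs $(z,-z)$, with form
$2zz'$. Some value $\tr(xy)$ has valuation at most $\lambda$, which gives
\eqref{localdisc}.

\emph{Case $q_s=1$.} By symmetry assume that $\bar B_{1,s}$ is definite. Then
$\dim W_1=2$ and $n=\dim W_2\ge2$. Identify the space with $\End(W_1)$, so that
$I'$ is the span of the products $xy$ and has full rank. The form is
$\tr(zz')+\tr(z)\tr(z')$, whose determinant is $3$ times that of $\tr(zz')$.
Let $I^\vee$ be the dual of $I'$ with respect to $\tr(zz')$. For $z\in I^\vee$
the pairing $\tr(zxy)$ is integral on $\Lambda\times\Lambda'$, so
$n\,v(\det z)+\lambda\ge0$. Hence the values on $I^\vee$ of the bilinear form
$\det(z+z')-\det z-\det z'$ have valuation at least $-\lambda/n$. Up to sign,
this form has the same determinant as $\tr(zz')$. Thus
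$v(\disc I')\le4\lambda/n+v(3)\le2\lambda+v(3)$.

\emph{Case $q_s=2$.} Choose bases of $W_1$ and $W_2$, so that all blocks are
$2\times2$ matrices. Let $\bar y$ denote the adjugate of $y$, and put
\[
\phi(x,y)=\theta(x,\bar y)=(x\bar y,-\bar yx),\qquad b(x,y)=\tr(x\bar y),\qquad
\iota=(1,-1).
\]
The form $b$ is unimodular on $M_2(\mathfrak o)$, and
\begin{equation}\label{sym}
\phi(x,x)=\det(x)\,\iota,\qquad\phi(x,y)+\phi(y,x)=b(x,y)\,\iota .
\end{equation}
Let $\mathfrak h_0$ be the lattice of pairs of integral matrices whose traces
have sum zero. Its discriminant is $4$. The span of the values of $\phi$ on
$M_2(\mathfrak o)$ contains all $(x,-x)$, hence all $(0,xy-yx)$, and so equals
$\mathfrak h_0$. By \eqref{sym} and comparison of ranks, $\phi$ induces an
isomorphism
$\bigwedge^2M_2(\mathfrak o)\simeq\mathfrak h_0/\mathfrak o\iota$. For a lattice
$P$ in any of the corresponding spaces, write $v(P)$ for the valuation of the
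determinant of a basis, relative to these standard lattices.

Choose a basis $x_1,\dots,x_4$ of $\Lambda$ and scalars $\alpha_i$ such that
the $\alpha_ix_i$ form a basis of $\overline{\Lambda'}$. With $v_i=v(\alpha_i)$
we have $\lambda=2v(\Lambda)+\sum v_i$. The image $I''$ of $I'$ modulo the line
through $\iota$ contains $\alpha_ix_i\wedge x_j$ for all $i,j$. Hence
\begin{equation}\label{wedge}
v(I'')\le3v(\Lambda)+\sum_{i<j}\min(v_i,v_j)
=\frac32\lambda-\frac12\sum_{i<j}|v_i-v_j| .
\end{equation}
Next, $\det(b(x_i,x_j))$ has valuation $2v(\Lambda)$. So there is a permutation
$\gamma$ with
\[
\sum_{i=1}^4\Bigl(v\bigl(b(x_i,x_{\gamma i})\bigr)+\frac{v_i+v_{\gamma i}}2\Bigr)\le\lambda .
\]
Choose $i$ for which the summand is at most $\lambda/4$, and put $j=\gamma i$.
By \eqref{sym}, $I'$ contains $\alpha\,b(x_i,x_j)\,\iota$ when
$v(\alpha)=\max(v_i,v_j)$, and
\[
v\bigl(\alpha\,b(x_i,x_j)\bigr)\le\frac14\lambda+\frac12|v_i-v_j| .
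\]
Adding this to \eqref{wedge}, we find that $I'$ has full rank and
$v(I')\le\frac74\lambda$. Since $v(\disc I')=2v(I')+v(4)$, this is
\eqref{localdisc}.
\end{proof}

We now pass from the Lie algebra to the group. The constant in the next lemma
does not depend on $p$.

\begin{lemma}\label{index}
For every prime $p$ we have
$[\mathcal K_p:\mathcal V_p]\ll[\mathfrak k_p:I_p]$.
\end{lemma}

\begin{proof}
Let $d=\dim H$. Let $\varpi$ be a left invariant $d$-form on $H$ with value $1$
on a basis of $\mathfrak k$, and use the measure $|\varpi|_p$. By (A),
$\mathcal K_p$ is the kernel of a surjection
$M_{1,p}^\times\times M_{2,p}^\times\to\prod_{s\in S}\OO_{Z_s,p}^\times$ whose
differential is also surjective on the orders. So $\vol(\mathcal K_p)$ is the
quotient of the volumes of these unit groups, each order having volume $1$.
In a $\Z_p$-order of rank $n$ the units have volume at least $2^{-n}$, as one
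sees modulo the radical. Thus $\vol(\mathcal K_p)\ll1$.

By Nakayama's lemma $I_p$ has a basis of the form $\theta(x_l,y_l)$,
$1\le l\le d$. For $\xi=(\xi_1,\dots,\xi_d)$, let $\Phi(\xi)$ be the image in
$H$ of $u_{x_1,y_1}(\xi_1)\cdots u_{x_d,y_d}(\xi_d)$. Let $Q(\xi)\in\Z[\xi]$ be
the product of the determinants of left multiplication by the elements
$1+\xi_lx_ly_l$ on $R$. Then $Q(0)=1$. The identity
\[
(1+\xi yx)^{-1}=1-\xi y(1+\xi xy)^{-1}x
\]
shows that $\Phi$ maps $\Xi=\{\xi\in\Z_p^d:|Q(\xi)|_p=1\}$ into $\mathcal V_p$.
It also shows that the coordinates of $\Phi(\xi)$ and of $\Phi(\xi)^{-1}$ are
polynomials of bounded degree divided by a bounded power of $Q$, the bounds
depending only on $g$. Therefore
\[
\Phi^*\varpi=f\,Q^{-n}\,d\xi_1\wedge\dots\wedge d\xi_d,\qquad
|f(0)|_p=[\mathfrak k_p:I_p]^{-1},
\]
for some $n$ and some polynomial $f$ of bounded degree.

The points of a fibre of $\Phi$ at which $fQ\ne0$ are isolated solutions of
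equations of bounded degree. By B\'ezout's theorem their number is bounded.
The change of variables formula now gives
\[
\vol(\mathcal V_p)\gg\int_\Xi|f|_p\,d\xi .
\]

It remains to see that the integral is $\gg|f(0)|_p$. Scale $f$ so that the
largest absolute value of a coefficient is $1$. If $p$ exceeds twice the
degree of $fQ$, the reduction of $fQ$ is nonzero on at least half of
$\mathbb F_p^d$, and the integral is at least $1/2$. For each of the boundedly
many other primes, we have $\Xi\supset(p\Z_p)^d$. The integral of $|f|_p$ over
$(p\Z_p)^d$ is a positive continuous function on the compact set of scaled
polynomials of bounded degree, so it is bounded below.
\end{proof}

\subsection{Global results}

Let $d_Z$ be the absolute discriminant of a number field $Z$ of bounded
degree. The narrow class number of $Z$ is $\ll d_Z^{1/2+\ep}$. Let $M$ be a
maximal order in a definite algebra $D$ with centre $Z$ and reduced
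discriminant $\mathfrak d$, so that $\disc M=d_Z^4\,\mathrm N(\mathfrak d)^2$.
Eichler's mass formula (see \cite{Vo,XY}) states that
\[
\sum_{a\in D^1\backslash\hat D^1/\hat M^1}\frac1{|D^1\cap a\hat M^1a^{-1}|}
=\frac{|\zeta_Z(-1)|}{2^{[Z:\Q]}}\prod_{\mathfrak p\mid\mathfrak d}(\mathrm N\mathfrak p-1).
\]
The finite groups on the left have bounded order, and
$|\zeta_Z(-1)|\le d_Z^{3/2}$ by the functional equation. Hence
\begin{equation}\label{mass}
|D^1\backslash\hat D^1/\hat M^1|\ll(\disc M/d_Z)^{1/2}.
\end{equation}
The first of our two bounds is standard.

\begin{lemma}\label{classnumber}
We have $h(A)\ll\Delta(A)^{1/2+\ep}$.
\end{lemma}

\begin{proof}
Let $M=\prod M_s$ be a maximal order containing $R$. The reduced norm maps the
class set of $M_s$ to a quotient of the narrow class group of $Z_s$. If $B_s$
is not definite, this map is injective by (B), and $d_{Z_s}$ divides
$\disc M_s$. If $B_s$ is definite, the fibres are bounded by \eqref{mass}. So
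$M$ has class number $\ll(\disc M)^{1/2+\ep}$. The estimate for volumes of unit
groups used above gives $[\hat M^\times:U]\ll\Delta^\ep[M:R]$. Finally
$\Delta=[M:R]^2\disc M$.
\end{proof}

Let $F(X_1,\dots,X_r)$ be the number of $(Y_i)\in\prod\G(X_i)$ with
$\prod Y_i\simeq\prod X_i$.

\begin{prop}\label{offdiagonal}
In the situation of Sect.\,\ref{sec:local},
$F(X_1,X_2)\ll\Delta^\ep\,\Delta(X_1,X_2)^c$.
\end{prop}

\begin{proof}
By Lemma \ref{key}\,(3), $F(X_1,X_2)$ is at most the number of double cosets
in $N(\Q)\backslash N(\Af)/(N(\Af)\cap U)$. The kernel of $N\to H$ is a product
of norm one groups of algebras which are not definite. So by (B) this set
injects into $H^+\backslash H(\Af)/\prod\mathcal V_p$, where $H^+$ is the image
of $N(\Q)$. Put $\mathcal K=\prod\mathcal K_p$. Applying Lemma \ref{index} at
the primes dividing $\Delta$, we obtain
\begin{equation}\label{step}
F(X_1,X_2)\ll\Delta^\ep\,[\mathfrak k:I]\cdot|H^+\backslash H(\Af)/\mathcal K| .
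\end{equation}

By (A), the map $(b_1,b_2)\mapsto\Nrd(b_1)$ sends the last set to a quotient
of the product of the narrow class groups of the $Z_s$, $s\in S$. Its kernel
$H^1$ is the product of the norm one groups of the definite $\bar B_{i,s}$.
The fibre through $b\in H(\Af)$ is a quotient of
$H^1(\Q)\backslash H^1(\Af)/(H^1(\Af)\cap b\mathcal Kb^{-1})$. So \eqref{mass}
gives
\[
|H^+\backslash H(\Af)/\mathcal K|\ll
\Delta^\ep\prod_{s\in S}\Bigl(\frac{\disc M_{1,s}\cdot\disc M_{2,s}}{d_{Z_s}}\Bigr)^{1/2}.
\]
In the component $s$, the orthogonal complement of $\mathfrak h$ is the
diagonal copy of $Z_s$, with the form $(2+q_s)\Tr_{Z_s/\Q}(zz')$. By (A), the
orthogonal projection of $M_{1,s}\times M_{2,s}$ to it is
$(2+q_s)^{-1}\OO_{Z_s}$. Hence
\[
\disc\mathfrak k=\prod_{s\in S}(2+q_s)^{[Z_s:\Q]}\,
\frac{\disc M_{1,s}\cdot\disc M_{2,s}}{d_{Z_s}} .
\]
The right hand side of \eqref{step} is therefore
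$\ll\Delta^\ep[\mathfrak k:I](\disc\mathfrak k)^{1/2}=\Delta^\ep(\disc I)^{1/2}$.
We conclude by Lemma \ref{disc}.
\end{proof}

\begin{remark}\label{threehalves}
If $B=M_2(D)$ with $D$ definite and with centre $\Q$, the proposition holds
with $c=3/2$. Indeed, we may add the curve $(1+\xi)e_1+(1+\xi)^{-1}e_2$ to the
curves \eqref{curve}, and its tangent vector $\iota$ to the generators of $I$.
The proof of Lemma \ref{index} is unchanged, with the factor $1+\xi$ in $Q$
for this curve. Now \eqref{wedge} alone gives $\disc I\ll\Delta(X_1,X_2)^3$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main3}\,$(1)$]
An ordered type has length at most $g$. By Proposition \ref{types}, it is
determined by distributing among its terms the indecomposable summands of $B$
and of the $R_p$ with $p\mid\Delta$. So there are $\ll\Delta^\ep$ ordered
types, and it suffices to bound $F=F(X_1,\dots,X_r)$ for each decomposition.

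Take $c=7/4$ in general, and $c=1$ if no factor of Albert type III is
repeated. On the tuples counted by $F$, the map
$(Y_i)\mapsto(Y_1,Y_2\times\dots\times Y_r)$ takes at most
$F(X_1,X_2\times\dots\times X_r)$ values, and the fibre through $(Y_i)$ has
$F(Y_2,\dots,Y_r)$ elements. So Proposition \ref{offdiagonal} and induction on
$r$ give the first of the bounds
\[
F\ll\Delta^\ep\prod_{i<j}\Delta(X_i,X_j)^c,\qquad
F\ll\Delta^\ep\prod_i\Delta(X_i)^{1/2}.
\]
The second follows from Lemma \ref{classnumber}. By \eqref{blocks} we get
$F^{2/c+2}\ll\Delta^{1+\ep}$, and hence
\begin{equation}\label{final}
\dt(A)\ll\Delta^{c/(2c+2)+\ep}.
\end{equation}
The exponent $c/(2c+2)$ is $7/22$ for $c=7/4$, and $1/4$ for $c=1$.
\end{proof}

\subsection{The optimal exponents}

Let $k=\C$. We use two results of Shimura \cite{Shim} (see also
\cite[Chapter 9]{BL}). A simple Abelian variety of Albert type III with centre
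of degree $e$ has dimension at least $4e$, and there exist simple fourfolds of
Albert type III.

\begin{proof}[Proof of Theorem \ref{main3}\,$(2)$]
Since $\delta\le\dt\le g!\,\delta$, we may work with $\dt$.

\emph{Surfaces.} Unless $A$ is a product of isogenous CM curves, we have
$\dt(A)\ll\Delta^\ep$. For such a product put $f=\operatorname{lcm}(f_1,f_2)$.
By Remark \ref{complex}, $A$ lies in the genus of
$\C/\OO_{f_0}\times\C/\OO_f$. The groups of homomorphisms between these two
curves are $\OO_{f_0}$ and $(f/f_0)\OO_{f_0}$, so \eqref{blocks} gives
$\Delta=f_0^2d_K(f^2d_K)^3$. By Theorem \ref{main2},
\[
h(f)\ll\dt(A)\ll2^{\tau(f)}h(f)\ll(f^2d_K)^{1/2+\ep}.
\]
Thus $\beta_2\le1/6$. Equality follows by fixing $K$ and $f_0=1$, and letting
$f$ run through the primes.

\emph{Upper bounds for $g\ge3$.} A factor of Albert type III cannot be repeated
if $g\le7$. If $g=8$ it can be repeated only when $B=M_2(D)$ with centre $\Q$.
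In that case \eqref{final} holds with $c=3/2$ by Remark \ref{threehalves},
giving the exponent $3/10$. All other upper bounds are in part (1).

\emph{Lower bounds for $g\ge3$.} Multiplying $A$ by a non-CM elliptic curve
which is not an isogeny factor of $A$ changes neither $\delta$ nor $\Delta$. So
$\beta_g$ is non-decreasing, and it suffices to treat $g=3,8,9$.

Let $T$ be either a non-CM elliptic curve or a simple fourfold of Albert type
III. Put $D=\End(T)\otimes\Q$ and $n=\dim T=\dim_\Q D\in\{1,4\}$, and fix a
maximal order $O\subset D$. Let $E$ be a non-CM elliptic curve not isogenous to
$T$. For a large prime $\ell$ consider the order
\[
R=\left\{\Bigl(a,\begin{pmatrix}x&y\\z&u\end{pmatrix}\Bigr):
a\in\Z,\ x\in a+\ell O,\ y\in O,\ z\in\ell O,\ u\in\Z+\ell O\right\}
\]
in $B=\Q\times M_2(D)=\End(E\times T^2)\otimes\Q$. As a left $B$-module,
$H_1(E\times T^2,\Q)\simeq B\oplus\Q$. The lattice $R\oplus\Z$ in this space
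defines an Abelian variety $A$ of dimension $2n+1$ with $\End(A)=R$. The index
of $R$ in $\Z\times M_2(O)$ is $\ell^{3n-1}$. So
$\Delta(A)\asymp\ell^{6n-2}$, where the constants may now depend on $T$.

The idempotents $(1,\operatorname{diag}(1,0))$ and
$(0,\operatorname{diag}(0,1))$ give $A=X_1\times X_2$ with
\[
\End(X_1)=\{(a,x)\in\Z\times O:x\equiv a\bmod\ell\},\qquad
\End(X_2)=\Z+\ell O .
\]
Neither ring has a nontrivial idempotent. The maximal orders $\Z\times O$ and
$O$ have finite unit groups, so comparing the unit groups at $\ell$ gives
\[
h(X_1)\gg|(O/\ell O)^\times|\gg\ell^n,\qquad
h(X_2)\gg\frac{|(O/\ell O)^\times|}{\ell-1}\gg\ell^{n-1}.
\]
On the other hand, $B$ has no definite component, $R$ is maximal away from
$\ell$, and $\Nrd(R_\ell^\times)$ contains all pairs $(a,b^2)$ with
$a,b\in\Z_\ell^\times$. So $h(A)\le2$ by Lemma \ref{key}\,(1). Consequently the
product map $\G(X_1)\times\G(X_2)\to\G(A)$ has a fibre with $\gg\ell^{2n-1}$
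elements. In other words, some $A'\in\G(A)$ satisfies
\[
\dt(A')\gg\ell^{2n-1},\qquad\Delta(A')\asymp\ell^{6n-2}.
\]
For $n=1$ this gives $\beta_3\ge1/4$, and for $n=4$ it gives $\beta_9\ge7/22$.

For $g=8$ take $n=4$, omit $E$, and replace $R$ by its projection to
$M_2(D)\simeq H_1(T^2,\Q)$. This order has index $\ell^{10}$ in $M_2(O)$, and
both diagonal blocks are $\Z+\ell O$. The same argument gives $A'$ with
$\dt(A')\gg\ell^6$ and $\Delta(A')\asymp\ell^{20}$. Hence $\beta_8\ge3/10$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Be} A.~Beauville, \emph{Some surfaces with maximal Picard number}, J. \'Ec. polytech. Math. 1 (2014).
\bibitem{BL} C.~Birkenhake and H.~Lange, \emph{Complex Abelian varieties}, 2nd ed., Springer, 2004.
\bibitem{Co} D.~A.~Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, 1989.
\bibitem{Fr} A.~Fr\"ohlich, \emph{Locally free modules over arithmetic orders}, J. Reine Angew. Math. 274/275 (1975).
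\bibitem{Ha} T.~Hayashida, \emph{A class number associated with a product of two elliptic curves}, Natur. Sci. Rep. Ochanomizu Univ. 16 (1965).
\bibitem{Ja} H.~Jacobinski, \emph{Genera and decompositions of lattices over orders}, Acta Math. 121 (1968), 1--29.
\bibitem{JK} B.~Jordan, A.~Keeton, B.~Poonen, E.~Rains, N.~Shepherd-Barron and J.~Tate, \emph{Abelian varieties isogenous to a power of an elliptic curve}, Compos. Math. 154 (2018).
\bibitem{Ka} E.~Kani, \emph{Products of CM elliptic curves}, Collect. Math. 62 (2011).
\bibitem{La} R.~Laface, \emph{Decompositions of singular abelian surfaces}, arXiv:1508.02057.
\bibitem{LOZ} H.~W.~Lenstra, F.~Oort and Yu.~G.~Zarhin, \emph{Abelian subvarieties}, J. Algebra 180 (1996).
\bibitem{Ma} S.~Ma, \emph{Decompositions of an Abelian surface and quadratic forms}, Ann. Inst. Fourier 61 (2011), 717--743. Statements are quoted from arXiv:0906.0412.
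\bibitem{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.
\bibitem{Re} I.~Reiner, \emph{Maximal orders}, Academic Press, 1975.
\bibitem{Shim} G.~Shimura, \emph{On analytic families of polarized abelian varieties and automorphic functions}, Ann. of Math. 78 (1963).
\bibitem{Sh} T.~Shioda, \emph{Supersingular K3 surfaces}, in Lecture Notes in Math. 732, Springer, 1979.
\bibitem{SM} T.~Shioda and N.~Mitani, \emph{Singular abelian surfaces and binary quadratic forms}, in Lecture Notes in Math. 412, Springer, 1974.
\bibitem{Vo} J.~Voight, \emph{Quaternion algebras}, Grad. Texts in Math. 288, Springer, 2021.
\bibitem{XYY} J.~Xue, T.-C.~Yang and C.-F.~Yu, \emph{Supersingular abelian surfaces and Eichler class number formula}, arXiv:1404.2978.
\bibitem{XY} J.~Xue and C.-F.~Yu, \emph{Trace formulas for the norm one group of totally definite quaternion algebras}, arXiv:1909.11858.
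\end{thebibliography}

\end{document}
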